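\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\eps}{\varepsilon}

\title[Optimal free boundary regularity]{Optimal Free Boundary Regularity for the Porous Medium Equation with Nonlocal Drifts in Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal regularity of the free boundary for the one-dimensional porous medium equation with a smooth nonlocal drift. For every $m>1$ and all bounded, compactly supported data, the outer free boundary has H\"older regularity of order $4+\frac1{m-1}$, except at the end of its waiting time. This order cannot be raised: a collision of two fronts creates a singularity of exactly this order in distant fronts. If the support is an interval and neither end waits, then the pressure and the free boundary are smooth for every $m>1$. This answers a question of Y.~P.~Zhang. If one end waits, smoothness of the other end can fail on every subinterval of an interval of time.
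\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity in time of the free boundary of
\begin{equation}\label{main}
\left\{\begin{aligned}
&\varrho_t=(\varrho^m)_{xx}+(\varrho V+\varrho\,W*\varrho)_x&&\text{ in }\R\times(0,\infty),\\
&\varrho(\cdot,0)=\varrho_0&&\text{ on }\R.
\end{aligned}\right.
\end{equation}
Our standing assumptions are that $m>1$, that $V(x,t)$ and $W(x,t)$ are smooth and bounded together with each of their derivatives, and that $\varrho_0\ge0$ is bounded, compactly supported and not identically zero. The convolution is taken in $x$. The equation describes a population which spreads under crowding while its members interact at a distance; see the survey \cite{CCY}.

We write
\[
\kappa:=\frac1{m-1},\qquad u:=\frac m{m-1}\varrho^{m-1},\qquad B:=-V-W*\varrho,
\]
and call $u$ the \emph{pressure} and $B$ the \emph{drift}. Thus $\varrho$ and $\varrho^m$ are constant multiples of $u^\kappa$ and $u^{1+\kappa}$. Where it is positive, the pressure solves
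\begin{equation}\label{pre}
u_t=(m-1)u\,u_{xx}+u_x^2-Bu_x-(m-1)uB_x.
\end{equation}
The right-hand free boundary and the slope of the pressure there are
\[
r(t):=\sup\{x\,|\,u(x,t)>0\},\qquad k(t):=-\lim_{x\to r(t)^-}u_x(x,t).
\]
They are related by Darcy's law
\begin{equation}\label{darcy}
D_t^+r(t)=k(t)+B(r(t),t).
\end{equation}
Until the \emph{waiting time} $t_w:=\inf\{t>0\,|\,k(t)>0\}\in[0,\infty]$, the free boundary is a \emph{streamline}, that is, an integral curve of $B$. One has $t_w=0$ if
\begin{equation}\label{growth}
u_0(x)\ge c\,(r(0)-x)_+^\gamma\quad\text{ near }r(0),\text{ for some }c>0,\ \gamma\in(0,2).
\end{equation}

\medskip

For the porous medium equation $(PME)$, where $V=W=0$, the one-dimensional theory is classical \cite{book}. The pressure is semiconvex by the estimate of Aronson and B\'enilan \cite{AB}. After the waiting time the free boundary is $C^1$ by Caffarelli and Friedman \cite{CF}, smooth by Aronson and V\'azquez \cite{AV} and by H\"ollig and Kreiss \cite{HK}, and analytic by Angenent \cite{An}. At $t=t_w$ it may have a corner \cite{ACV}. For higher dimensions we refer to Kienzler, Koch and V\'azquez \cite{KKV} and to the recent work of Liu, Wang and Zhou \cite{LWZ}.

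For local drifts, Kim and Zhang \cite{KZ} proved $C^{1,\alpha}$ regularity in general dimensions under assumptions that include cone monotonicity. The interfaces of a particular nonlocal population model were studied by D\'iaz, Nagai and Shmarev \cite{DNS}. The work closest to ours is that of Zhang \cite{Z}, who treated \eqref{main} under the present assumptions. He proved that $B$ is $C^{1,1}_\loc$ in time and that, under \eqref{growth}, both $r$ and the pressure near it are $C^{2,1}_\loc$ in time. When the support is an interval with no waiting at either end, he obtained smoothness provided that $W\equiv0$ or $\kappa\in\N$. For the remaining cases he asked whether $B$ and $u$ are smooth as long as the topology of the support does not change. His results have since been applied to convergence to equilibrium by Deng \cite{De}, and we know of no improvement of these exponents.

The difficulty is that $B(r(t),t)$ depends on the whole solution. It is affected by every collision of interior fronts and by the end of every waiting time, and there may be infinitely many such events.

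\subsection{Our results}

For $s\ge1$, write $s=n+\alpha$ with an integer $n\ge0$ and $\alpha\in(0,1]$, and set
\[
\Lip^s:=C^{n,\alpha}.
\]
For intervals $J$ and $I$, let $\A^s(J\times I)$ be the class of functions $f(x,t)$ that are smooth in $x$ and satisfy
\[
\sup_{x\in J}\|\partial_x^jf(x,\cdot)\|_{\Lip^s(I)}<\infty\quad\text{ for every }j\ge0.
\]
We begin with the drift. No assumption is made on the structure of the support.

\begin{theorem}\label{T.1}
Let $\varrho$ solve \eqref{main} and let $I\subset(0,\infty)$ be a compact interval. Then $B\in\A^{3+\kappa}(\R\times I)$. Moreover $t\mapsto\int\psi(x)\varrho(x,t)\,dx$ belongs to $\Lip^{3+\kappa}(I)$ for every smooth $\psi$.
\end{theorem}

The proof starts from the identity
\begin{equation}\label{weak}
\frac d{dt}\int\psi\varrho\,dx=\int\psi''\varrho^m\,dx+\int\psi'B\varrho\,dx,
\end{equation}
which reduces the problem to averages of $\varrho^m$. We split these according to the dyadic size of $u$. Rescaling by the value of $u$ bounds the derivatives of each piece pointwise. This device is classical; see \cite{AV}, and \cite[Section 8]{NT} for a recent application to powers of solutions. It misses the optimal order by one full derivative. We recover that derivative by integrating by parts and using that $u_{xx}(\cdot,t)$ is a finite measure. A further cancellation removes the logarithm that would otherwise appear when $\kappa\in\N$.

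Darcy's law then gives one more derivative, and we obtain our main result.

\begin{theorem}\label{T.2}
Let $\varrho$ solve \eqref{main}. Then
\[
r\in\Lip^{4+\kappa}_\loc\big((0,\infty)\setminus\{t_w\}\big).
\]
For every compact interval $I\subset(t_w,\infty)$ there is $\eta>0$ such that $(y,t)\mapsto u(r(t)-y,t)$ belongs to $\A^{4+\kappa}([0,\eta]\times I)$. Under \eqref{growth}, these statements hold with $t_w=0$.
\end{theorem}

For instance, $r$ is $C^{4,1}$ when $m=2$ and $C^{4,1/2}$ when $m=3$. The time $t_w$ has to be excluded already for $(PME)$. Interior fronts are discussed in Remark \ref{R.int}.

\medskip

Next we turn to the question of \cite{Z}. Write $\Omega_t:=\{u(\cdot,t)>0\}$, and consider data such that
\begin{equation}\label{finite}
\begin{gathered}
\Omega_0\text{ is a union of }\nu<\infty\text{ bounded open intervals with disjoint closures,}\\
u_0\ge c\,\dist(\cdot,\R\setminus\Omega_0)^\gamma\quad\text{ for some }c>0,\ \gamma\in(0,2).
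\end{gathered}
\end{equation}
Let $t_*\in(0,\infty]$ be the first time at which $\overline{\Omega_t}$ has fewer than $\nu$ components. If $\nu=1$, then $t_*=\infty$.

\begin{theorem}\label{T.3}
Assume \eqref{finite}. For $0<t<t_*$ we have $\Omega_t=\bigcup_{i=1}^\nu(l_i(t),r_i(t))$ with $l_i,r_i\in C^\infty((0,t_*))$. On this time interval $B$ is smooth, and $u$ is smooth in its positivity set up to the free boundary.
\end{theorem}

At $t_*$ smoothness is lost, even at fronts far from the collision. The next theorem identifies the singularity.

\begin{theorem}\label{T.4}
Assume \eqref{finite} with $\nu=2$, and suppose that the two components meet at a point $x_*$ at time $t_*<\infty$. There are a smooth function $\tilde r$ and a constant $c_*>0$ such that, as $t\to t_*$,
\begin{equation}\label{expansion}
r(t)=\tilde r(t)-\big(c_*W_{xx}(r(t_*)-x_*,t_*)+o(1)\big)(t-t_*)_+^{4+\kappa}.
\end{equation}
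The constant $c_*$ depends only on $m$ and the two one-sided slopes of $u(\cdot,t_*)$ at $x_*$.

Moreover, if $W_{xx}(d,0)\ne0$ for some $d>0$, then for every $m$ and $V$ there are such data for which, near $t_*$, the function $r$ is not in $\Lip^s$ for any $s>4+\kappa$, and is not in $C^{4+\kappa}$ when $\kappa\in\N$.
\end{theorem}

Hence Theorem \ref{T.2} is optimal for every $m>1$, and so is Theorem \ref{T.1}, by Lemma \ref{L.gain} below. The exponent comes from scaling. At time $t_*+h$ the collision has affected a region of length about $h$, in which $\varrho^m$ has size $h^{1+\kappa}$. This changes the right-hand side of \eqref{weak} by about $h^{2+\kappa}$, and two integrations in time lead to $r$. The self-similar collision of two equal fronts of $(PME)$ was studied by Lacey and V\'azquez \cite{LV}. Here we need the sign of one integral of the profile, which we obtain from the maximum principle.

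Finally, the growth assumption in Theorem \ref{T.3} is needed at both ends. The absence of topological changes does not by itself imply smoothness.

\begin{theorem}\label{T.5}
For every $m>1$ there are $V,W\in C_c^\infty(\R)$, a time $T>0$, and continuous initial data satisfying \eqref{growth}, with the following properties. The set $\Omega_t$ is an interval for all $t\in[0,T]$, and $r\notin\Lip^s(I)$ for every $s>4+\kappa$ and every non-trivial interval $I\subset(0,T)$.
\end{theorem}

\subsection{Outline of the paper}

Section \ref{s.2} fixes notation and states the results of \cite{Z} that we use. Theorem \ref{T.1} is proved in Section \ref{s.3}, Theorems \ref{T.2} and \ref{T.3} in Section \ref{s.4}, and Theorems \ref{T.4} and \ref{T.5} in Section \ref{s.5}. Two elementary lemmas are proved in the appendix.

\section{Notations and Preliminaries}\label{s.2}

\subsection{Notations}

We set $\Omega:=\{(x,t)\,|\,u(x,t)>0,\ t>0\}$. From now on $I$ denotes a compact interval in $(0,\infty)$. Constants $C$ may depend on $m,V,W,\varrho_0,I$ and on the number of derivatives taken.

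By the chain rule, the classes $\A^s$, $s\ge1$, are stable under $\partial_x$, under products, under composition with smooth functions, and under substitutions $f(g(x,t),t)$ with $f,g\in\A^s$. A function in $\Lip^s(I)$ is regarded as an element of $\A^s$ that does not depend on $x$.

\begin{definition}
A bounded, compactly supported function $g$ on $\R\times I$ is \emph{weakly $\Lip^s$} if there are $C$ and $j$ such that
\[
\Big\|\int\psi(x)g(x,\cdot)\,dx\Big\|_{\Lip^s(I)}\le C\|\psi\|_{C^j(\R)}\quad\text{ for all smooth }\psi.
\]
\end{definition}

\begin{lemma}\label{L.weak}
If $g$ is weakly $\Lip^s$ and $b\in\A^s(\R\times I)$, then $bg$ is weakly $\Lip^s$ and $W*g\in\A^s(\R\times I)$.
\end{lemma}

The proof is in the appendix. By \eqref{weak}, $\varrho$ is weakly $\Lip^1$, and so $B\in\A^1(\R\times I)$.

\subsection{Known results and barriers}

Solutions are understood in the weak sense of \cite[Definition 2.1]{Z}. Problem \eqref{main} has a unique solution. It is bounded, conserves mass, and has bounded support on bounded time intervals. If $B$ is regarded as a given field, bounded together with its spatial derivatives, then the Cauchy problem for
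\begin{equation}\label{local}
\varrho_t=(\varrho^m)_{xx}-(B\varrho)_x
\end{equation}
is well posed and obeys the comparison principle. For these facts see \cite[Section 2]{Z}. We also use the following.

\begin{proposition}[\cite{Z}]\label{P.known}
Let $u$ be the pressure of a solution of \eqref{main}.
\begin{itemize}
\item[(a)] $u$ is Lipschitz on $\R\times I$, and $u_{xx}(\cdot,t)\ge-C$ in distributions for $t\in I$.
\item[(b)] $r$ is Lipschitz on $I$. For all $t>0$ the limit $k(t)$ exists and \eqref{darcy} holds.
\item[(c)] Assume \eqref{growth}. Then $k(t)>0$ for all $t>0$. For every $t_0>0$ and $j\ge1$ there is $\eta>0$ such that $\partial_x^iu$ and $\partial_x^i\partial_tu$, $i\le j$, are bounded in $\{0<r(t)-x<\eta,\ |t-t_0|<\eta\}$.
\end{itemize}
\end{proposition}

In \cite{Z}, part (a) is Proposition 2.3 and Lemma 3.1, part (b) is Lemma 3.5, and part (c) is contained in Theorems 1.3 and 1.4.

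The next lemma collects standard comparison arguments. It is also proved in the appendix.

\begin{lemma}\label{L.bar}
Let $|B|,|B_x|\le K$, and let $u$ be the pressure of a solution of \eqref{local} on $[0,T]$ with bounded, compactly supported data.
\begin{itemize}
\item[(i)] If $u_0\le\mu(d-x)_+$, then $u(x,t)=0$ for $x\ge d+(K+\mu e^{(m-1)KT})t$.
\item[(ii)] Let $X$ be a streamline, and let $\lambda(t),a(t)>0$ solve
\[
\lambda'=-2(m+1)\lambda^2-(m-1)K\lambda,\qquad a'=(2\lambda-K)a.
\]
If $u\ge\lambda(a^2-(x-X)^2)_+$ at $t=0$, then this holds on $[0,T]$. In particular, positivity propagates forward along streamlines.
\item[(iii)] Suppose that $u$ is locally Lipschitz for $t>0$, and that $\Omega_0$ is an open interval in which $u_0$ is locally bounded away from zero. Then every $\Omega_t$ is an interval.
\end{itemize}
\end{lemma}

\section{Regularity of the Drift}\label{s.3}

In this section we prove Theorem \ref{T.1}. All estimates are uniform for $t\in I$. In $\Omega$ we use the scale-invariant derivatives
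\[
z_a:=u^{a-1}\partial_x^au,\qquad a\ge1.
\]

\begin{lemma}\label{L.z}
For each $a\ge1$ we have $|z_a|\le C$ in $\Omega_t$. Moreover,
\begin{equation}\label{z2}
\int_{\Omega_t}|u_{xx}|\,dx\le C,\qquad\int_{\Omega_t}\frac{z_a^2}u\,dx\le C\quad\text{ for }a\ge2,
\end{equation}
and, with $C$ independent of $\delta>0$,
\begin{equation}\label{z1}
\int_{\{\delta/2<u<2\delta\}}\frac{z_1^2}u\,dx\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0\in\Omega_t$ and $\ell:=u(x_0,t)$. By Proposition \ref{P.known}(a), there is $c>0$, independent of $(x_0,t)$, such that
\[
U(y,\tau):=\ell^{-1}u(x_0+\ell y,t+\ell\tau)
\]
is uniformly Lipschitz and takes values in $[\frac12,2]$ for $|y|,|\tau|\le2c$. It solves \eqref{pre} with the drift $B(x_0+\ell y,t+\ell\tau)$, all of whose spatial derivatives are uniformly bounded and Lipschitz. This equation is uniformly parabolic. The interior H\"older estimate for $U_y$, followed by Schauder estimates and differentiation in $y$ (see \cite{LSU}), bounds each $\partial_y^aU(\cdot,0)$ on $[-c,c]$. Since $z_a(x_0,t)=\partial_y^aU(0,0)$, the first claim follows.

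The distribution $u_{xx}(\cdot,t)$ is bounded below, is supported in a fixed interval, and has integral zero. It is therefore a measure of total variation at most $C$. This gives the first bound in \eqref{z2}. It also gives \eqref{z1}, because
\[
\int_{\{u<2\delta\}}u_x^2\,dx=-\int\min\{u,2\delta\}\,d(u_{xx})\le C\delta.
\]

For the remaining bound, apply the Gagliardo--Nirenberg inequality
\[
|f^{(j)}(0)|^2\le C\|f\|_{L^1(-c,c)}\|f\|_{C^{2j+1}([-c,c])}
\]
to $f=U_{yy}(\cdot,0)$ with $j=a-2$. We obtain
\[
z_a(x_0,t)^2\le C\int_{|x-x_0|\le c\,u(x_0,t)}|u_{xx}(x,t)|\,dx.
\]
Divide by $u(x_0,t)$ and integrate in $x_0$. In the domain of integration, $u(x,t)$ and $u(x_0,t)$ differ by a factor of at most two. So for fixed $x$, the integral of $1/u(x_0,t)$ over the admissible $x_0$ is at most $8c$. Fubini's theorem completes the proof.
\end{proof}

By a \emph{product} we mean an expression $Z=z_{a_1}\cdots z_{a_j}$ with $j\ge1$. We say that $Z$ is of \emph{higher order} if some $a_i\ge2$. For $\delta>0$, let $\calH_\delta$ be the set of $h\in C^1([0,\infty))$ that vanish on $[0,\delta/2]$, are constant on $[2\delta,\infty)$, and satisfy $|h|+\delta|h'|\le1$.

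The integrand in the following lemma can be as large as $1/\delta$. The fact that its integral stays bounded provides the extra derivative.

\begin{lemma}\label{L.int}
Let $Z$ be a product and $h\in\calH_\delta$. Suppose that $Z$ is of higher order, or that $h(2\delta)=0$. Then for every $b\in C^1(\R)$,
\[
\Big|\int_{\Omega_t}b\,h(u)\frac Zu\,dx\Big|\le C\|b\|_{C^1},
\]
where $C$ does not depend on $\delta$ or $h$.
\end{lemma}

\begin{proof}
The function $h(u(\cdot,t))$ has compact support in $\Omega_t$, so integration by parts produces no boundary terms.

\emph{Case 1: $Z$ has at least two factors with index $\ge2$.} The other factors are bounded, and the claim follows from \eqref{z2} and the Cauchy--Schwarz inequality.

\emph{Case 2: $Z=z_1^iz_a$ with $i\ge0$ and $a\ge2$.} We use induction on $a$, for all $i$ at once. If $a=2$, then $|Z|/u\le C|u_{xx}|$ and \eqref{z2} applies. Let $a\ge3$. From $u\,\partial_xz_j=(j-1)z_1z_j+z_{j+1}$ we get
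\[
\frac{z_1^iz_a}u=\partial_x(z_1^iz_{a-1})-i\,\frac{z_1^{i-1}z_2z_{a-1}}u-(a-2)\frac{z_1^{i+1}z_{a-1}}u.
\]
The second term on the right is absent if $i=0$, and otherwise falls under Case 1. The third is covered by the induction hypothesis. The first contributes
\[
-\int\big(b'h(u)+b\,h'(u)z_1\big)z_1^iz_{a-1}\,dx.
\]
Here $h'(u)$ vanishes outside $\{\delta/2<u<2\delta\}$, and $|h'(u)|\le2/u$. So this integral is at most
\[
C\|b\|_{C^1}\Big(1+\int_{\{\delta/2<u<2\delta\}}\frac{|z_1z_{a-1}|}u\,dx\Big)\le C\|b\|_{C^1}
\]
in absolute value, by \eqref{z2} and \eqref{z1}.

\emph{Case 3: $Z=z_1^i$ with $i\ge1$.} By assumption $h$ is now supported in $[\delta/2,2\delta]$. If $i\ge2$, we use \eqref{z1}. If $i=1$, then $h(u)z_1/u=\partial_xH(u)$, where $H(u):=\int_0^uh(\xi)\,d\xi/\xi$ satisfies $|H|\le\log4$. One integration by parts finishes the proof.
\end{proof}

We now express time derivatives through products.

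\begin{lemma}\label{L.alg}
Let $B\in\A^s(\R\times I)$ and $1\le N\le\lceil s\rceil$. Then $u$ is $N$ times continuously differentiable in $t$ in $\Omega\cap(\R\times I)$. For $f\in C^\infty((0,\infty))$ we have
\begin{equation}\label{faa}
\partial_t^Nf(u)=\sum_{q=1}^Nh_q(u)\Big(\frac{P_q}u+R_q\Big),\qquad h_q(u):=u^{q-N+1}f^{(q)}(u),
\end{equation}
where $P_q$ and $R_q$ do not depend on $f$. Each $R_q$ is bounded. Each $P_q$ is a finite sum of terms $b(x,t)Z$, where $b$ and $b_x$ are bounded and $Z$ is a product. If $q<N$, all these products are of higher order.
\end{lemma}

\begin{proof}
Consider monomials $u^p\prod_i\partial_x^{a_i}u$ with integers $p\ge0$ and $a_i\ge1$, and give such a monomial the weight $w:=p+\sum_i(1-a_i)$. It then equals $u^w\prod_iz_{a_i}$. The monomials on the right of \eqref{pre} have weight at least $0$. The operator $\partial_x$ lowers weights by at most one, and so does $\partial_t$ once \eqref{pre} is substituted.

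Hence for $1\le j\le N$, the derivative $\partial_t^ju$ is a sum of monomials of weight at least $1-j$. The coefficients are polynomials in the functions $\partial_x^a\partial_t^iB$ with $i\le j-1$, which are bounded and continuous. Since the $z_a$ are bounded, separating the monomials of weight exactly $1-j$ gives
\begin{equation}\label{ut}
u^{j-1}\partial_t^ju=\sum bZ+O(u).
\end{equation}
For $j=1$ the sum is $(m-1)z_2+z_1^2-Bz_1$. For $j\ge2$ the weight $1-j$ is negative, which forces every $Z$ to be of higher order.

By the chain rule, $\partial_t^Nf(u)$ is a linear combination of the terms
\[
f^{(q)}(u)\prod_{i=1}^q\partial_t^{j_i}u=\frac{h_q(u)}u\prod_{i=1}^qu^{j_i-1}\partial_t^{j_i}u,\qquad j_i\ge1,\quad j_1+\dots+j_q=N.
\]
We insert \eqref{ut}, and note that some $j_i\ge2$ if $q<N$.
\end{proof}

\begin{proposition}\label{P.key}
Let $1\le s\le2+\kappa$. If $B\in\A^s(\R\times I)$, then $\varrho^m$ is weakly $\Lip^s$ on $I$.
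\end{proposition}

\begin{proof}
Let $\|\psi\|_{C^1}\le1$. We must bound $F(t):=\int\psi\,u^{1+\kappa}dx$ in $\Lip^s(I)$.

Choose a smooth $\beta$ supported in $[\frac12,2]$ with $\sum_{\delta\in2^{\mathbb Z}}\beta(u/\delta)=1$ for $u>0$, and put
\[
f_\delta(u):=u^{1+\kappa}\beta(u/\delta),\qquad F_\delta(t):=\int\psi f_\delta(u)\,dx.
\]
Then $F=\sum F_\delta$, where only dyadic $\delta\le2\|u\|_\infty$ occur. For $f=f_\delta$, the functions $h_q$ in \eqref{faa} belong to $C\delta^{2+\kappa-N}\calH_\delta$ and vanish at $2\delta$. Lemmas \ref{L.int} and \ref{L.alg} therefore give
\begin{equation}\label{dyadic}
|F_\delta^{(N)}|\le C\delta^{2+\kappa-N}\quad\text{ on }I,\qquad1\le N\le\lceil s\rceil.
\end{equation}

If $s$ is an integer and $s<2+\kappa$, we simply sum \eqref{dyadic} over $\delta$.

If $s=n+\alpha$ with $0<\alpha<1$, summing \eqref{dyadic} bounds $F$ in $C^n(I)$. Using \eqref{dyadic} with $N=n$ and $N=n+1$, and $s\le2+\kappa$, we also find
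\[
|F^{(n)}(t)-F^{(n)}(t')|\le C\sum_\delta\min\{\delta^\alpha,\,\delta^{\alpha-1}|t-t'|\}\le C|t-t'|^\alpha.
\]

It remains to treat the case where $s=2+\kappa=:N$ is an integer. Here we do not decompose. Take a smooth $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[2,\infty)$, and use \eqref{faa} with $f(u)=u^{1+\kappa}\chi(u/\delta)$. Each $h_q(u)=u^{q-1-\kappa}f^{(q)}(u)$ is a fixed function of $u/\delta$ and belongs to $C\calH_\delta$. For $u\ge2\delta$ the function $f$ is a polynomial of degree $N-1$, so $h_N(2\delta)=0$. For $q<N$ the products in $P_q$ are of higher order. Thus Lemma \ref{L.int} applies to every term, and
\[
\Big|\frac{d^N}{dt^N}\int\psi\,u^{1+\kappa}\chi(u/\delta)\,dx\Big|\le C
\]
uniformly in $\delta$. As $\delta\to0$ these integrals converge uniformly to $F$. Hence $\|F\|_{C^{N-1,1}(I)}\le C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.1}}]
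Suppose that $\varrho$ is weakly $\Lip^s$ for some $s\in[1,2+\kappa]$. By Lemma \ref{L.weak}, $B\in\A^s$ and $B\varrho$ is weakly $\Lip^s$. By Proposition \ref{P.key}, so is $\varrho^m$. Then \eqref{weak} shows that $\varrho$ is weakly $\Lip^{s+1}$.

We apply this with $s=1,2,\dots,\lfloor2+\kappa\rfloor$ and then with $s=2+\kappa$. It follows that
\begin{equation}\label{weakopt}
\varrho\text{ is weakly }\Lip^{3+\kappa}\text{ on }I,
\end{equation}
and Lemma \ref{L.weak} gives $B\in\A^{3+\kappa}(\R\times I)$.
\end{proof}

\section{Higher Regularity of the Free Boundary}\label{s.4}

Near a non-degenerate front, the pressure and the front have one more time derivative than the drift. As in \cite{AV,Z}, this follows from the equation once spatial derivatives are controlled.

\begin{lemma}\label{L.gain}
Let $I\subset(t_w,\infty)$ and $v(y,t):=u(r(t)-y,t)$. There are $\eta,c>0$ such that $v_y\ge c$ on $[0,\eta]\times I$. If $B\in\A^s(\R\times I)$ for some $s\ge1$, then
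\[
r\in\Lip^{s+1}(I),\qquad v\in\A^{s+1}([0,\eta]\times I),
\]
and $u\in\A^{s+1}$ on every compact rectangle in $\Omega\cap(\R\times I)$.
\end{lemma}

\begin{proof}
Choose $t_1\in(0,\min I)$ with $k(t_1)>0$. Then $u(\cdot,t_1)$ satisfies \eqref{growth} with $\gamma=1$, so Proposition \ref{P.known}(c) applies to the solution restarted at $t_1$. By compactness of $I$ we obtain $\eta$ and $c$ as stated. Each $\partial_y^jv$ is bounded on $[0,\eta]\times I$. Near $y=0$ this is Proposition \ref{P.known}(c), and elsewhere it follows from $v\ge cy$ and Lemma \ref{L.z}.

By \eqref{pre} and \eqref{darcy},
\begin{equation}\label{system}
\begin{aligned}
r'&=v_y(0,t)+B(r,t),\\
v_t&=(m-1)v\,v_{yy}+v_y^2+\big(B(r-y,t)-r'\big)v_y-(m-1)v\,B_x(r-y,t).
\end{aligned}
\end{equation}
In the second equation we replace $r'$ using the first. The right-hand sides and all their $y$-derivatives are bounded, so $r,v\in\A^1$. If $r,v\in\A^{s'}$ for some $s'\in[1,s]$, then the right-hand sides are in $\A^{s'}$, and so $r,v\in\A^{s'+1}$. Finitely many steps give the claim. In the interior, the same iteration applies to \eqref{pre}.
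\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.2}}]
On $(t_w,\infty)$ we combine Theorem \ref{T.1} with Lemma \ref{L.gain}. On $(0,t_w)$ we have $r'=B(r,t)$, and the same iteration gives $r\in\Lip^{4+\kappa}_\loc$. The last assertion follows from Proposition \ref{P.known}(c).
\end{proof}

For Theorems \ref{T.3} and \ref{T.4} we use an auxiliary evolution, in which the components interact only through the drift and may pass through each other. Under \eqref{finite}, let $\varrho_{0,1},\dots,\varrho_{0,\nu}$ be the restrictions of $\varrho_0$ to the components of $\Omega_0$, ordered from left to right.

\begin{proposition}\label{P.free}
Assume \eqref{finite} and let $T>0$. There are compactly supported $\tilde\varrho_1,\dots,\tilde\varrho_\nu$ solving, on $[0,T]$,
\[
\partial_t\tilde\varrho_i=(\tilde\varrho_i^m)_{xx}-(\tilde B\tilde\varrho_i)_x,\quad\tilde\varrho_i(\cdot,0)=\varrho_{0,i},\qquad\tilde B:=-V-W*\tilde\varrho,\quad\tilde\varrho:=\sum_i\tilde\varrho_i,
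\]
with the following properties on $(0,T)$. The pressure $\tilde u_i(\cdot,t)$ is positive exactly on an interval $(l_i(t),r_i(t))$. The functions $l_i,r_i$ are smooth. The pressure $\tilde u_i$ is smooth up to both fronts, has non-zero slope there, and obeys Darcy's law. Finally, $\tilde\varrho$ is weakly $\Lip^s$ on every $I\subset(0,T)$ for every $s$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to \eqref{main}.} We place the components in different cells of a periodic problem. Let
\[
K:=2\sup_t\big(\|V(\cdot,t)\|_{C^1}+\|W(\cdot,t)\|_{C^1}\|\varrho_0\|_{L^1}\big).
\]
By Lemma \ref{L.bar}(i) and its reflection, there is $R\ge1$ with the following property: if $|B|,|B_x|\le K$, the solution of \eqref{local} with data $\varrho_{0,i}$ is supported in $(-R,R)$ up to time $T$. Take $\chi\in C_c^\infty((-4R,4R))$ with $\chi=1$ on $[-2R,2R]$ and $|\chi|,|\chi'|\le1$. Let $\hat V,\hat W$ be the extensions of $\chi V,\chi W$ with period $L:=8R$ in $x$.

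Solve \eqref{main} with coefficients $\hat V,\hat W$ and data $\sum_i\varrho_{0,i}(\cdot-iL)$. The resulting drift $\hat B$ is $L$-periodic, and $|\hat B|,|\hat B_x|\le K$. Define $\tilde\varrho_i$ as the solution of \eqref{local} with drift $\hat B$ and data $\varrho_{0,i}$. For any distinct integers $j_1,\dots,j_\nu$, the terms of
\begin{equation}\label{shifted}
\sum_i\tilde\varrho_i(x-j_iL,t)
\end{equation}
have disjoint supports, so this sum solves \eqref{local} with drift $\hat B$. For $j_i=i$ it is, by uniqueness, the solution we started from. By periodicity of $\hat W$ it follows that
\[
\hat B=-\hat V-\hat W*\tilde\varrho.
\]
This has two consequences. First, $\hat B=\tilde B$ for $|x|\le R$, so the $\tilde\varrho_i$ solve the stated system. Second, \eqref{shifted} solves \eqref{main} with coefficients $\hat V,\hat W$ for \emph{every} choice of distinct $j_i$, always with drift $\hat B$.

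In particular $\tilde u_i$ is locally Lipschitz for $t>0$, and its positivity set is an interval by Lemma \ref{L.bar}(iii). By choosing the $j_i$, and reflecting if necessary, we can make any one of the $2\nu$ fronts the right-hand free boundary of a solution of \eqref{main} satisfying \eqref{growth}. Hence Darcy's law and Lemma \ref{L.gain} apply at each front.

\emph{Step 2: smoothness.} Let $I\subset(0,T)$, and suppose that $\hat B\in\A^s(\R\times I)$, which is true for $s=1$. Lemma \ref{L.gain} shows that $l_i,r_i\in\Lip^{s+1}(I)$ and that
\[
w_i(y,t):=\tilde u_i\big(l_i+y(r_i-l_i),t\big)
\]
belongs to $\A^{s+1}([0,1]\times I)$. This function is positive for $0<y<1$ and vanishes with non-zero slope at $y=0,1$. By Taylor's formula, $g_i:=w_i/(y(1-y))$ is in $\A^{s+1}$ and is bounded away from zero. Thus $g_i^\kappa\in\A^{s+1}$. With $c_m:=(\frac{m-1}m)^\kappa$ we have
\[
\int\psi\tilde\varrho_i\,dx=c_m(r_i-l_i)\int_0^1\psi\big(l_i+y(r_i-l_i)\big)\,g_i(y,t)^\kappa\,\big(y(1-y)\big)^\kappa dy.
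\]
The only singular factor is independent of time. Therefore $\tilde\varrho$ is weakly $\Lip^{s+1}$, and $\hat B\in\A^{s+1}$ by Lemma \ref{L.weak}. Induction on $s$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.3}}]
By Lemma \ref{L.bar}(i), the intervals $[l_i(t),r_i(t)]$ of Proposition \ref{P.free} are disjoint for a positive time. Until two of them meet, $\tilde\varrho^m=\sum_i\tilde\varrho_i^m$. So $\tilde\varrho$ solves \eqref{main} and equals $\varrho$ up to that time, which is therefore $t_*$. Since $T$ is arbitrary, the theorem follows from Proposition \ref{P.free} and Lemma \ref{L.weak}.
\end{proof}

\begin{remark}\label{R.int}
Suppose that on some bounded time interval $\varrho=\varrho_1+\varrho_2$, where the support of $\varrho_1$ lies strictly to the left of that of $\varrho_2$. With $R$ large and $L,\hat V,\hat W$ as above, $\varrho_1(x,t)+\varrho_2(x+L,t)$ solves \eqref{main} with coefficients $\hat V,\hat W$. Its right-hand free boundary is that of $\varrho_1$. Hence Theorem \ref{T.2} also applies to any front bordering a gap in the support, for as long as the gap is open.
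\end{remark}

\section{Optimality}\label{s.5}

\begin{proof}[\textbf{Proof of Theorem \ref{T.4}}]
We use Proposition \ref{P.free} with $T>t_*$ and set $\tilde r:=r_2$. Translate the coordinates so that $(x_*,t_*)=(0,0)$. Then $\varrho=\tilde\varrho$, $B=\tilde B$ and $r=\tilde r$ for $t\le0$. Let $k_1,k_2>0$ be the absolute values of the slopes of $\tilde u_1(\cdot,0)$ and $\tilde u_2(\cdot,0)$ at $x=0$. The effect of the collision is measured by
\[
E:=\varrho^m-\tilde\varrho_1^m-\tilde\varrho_2^m,
\]
which vanishes for $t\le0$. We will repeatedly use that a $\Lip^s$ function vanishing for $t\le0$ is $O(t^s)$ as $t\to0^+$.

\medskip

\emph{Step 1: localization.} We claim that for small $t>0$ and all $x$,
\begin{equation}\label{tail}
|E(x,t)|\le\frac{C\,t^{3+\kappa}}{(t+|x|)^2}.
\end{equation}
Let $v(y,t):=u(r(t)-y,t)$ and $\tilde v(y,t):=\tilde u_2(\tilde r(t)-y,t)$. By Theorem \ref{T.2}, for some small $\eta>0$,
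\begin{equation}\label{outer}
|r(t)-\tilde r(t)|+\|(v-\tilde v)(\cdot,t)\|_{C^1([0,\eta])}\le Ct^{4+\kappa}.
\end{equation}
Hence $|E|\le Ct^{4+\kappa}$ for $x\ge r_2(0)-\eta/2$, and in the same way for $x\le l_1(0)+\eta/2$. As $E$ has bounded support, \eqref{tail} holds in these regions.

For the remaining $x$, the value $u(x,0)$ is comparable to $|x|$. Fix a large constant $C_0$. If $|x|\le C_0t$, all three pressures are at most $Ct$, so $|E|\le Ct^{1+\kappa}$. If $|x|\ge C_0t$, then on $\{x\}\times[-t,t]$ one of $\tilde u_1,\tilde u_2$ vanishes, while the other one and $u$ are comparable to $|x|$. Let $N:=\lceil3+\kappa\rceil$. Theorem \ref{T.1} and Lemma \ref{L.alg} give $|\partial_t^N\varrho^m|\le Cu^{1+\kappa-N}$. The analogous bound for $\tilde\varrho_i^m$ holds because $\tilde u_i$ is smooth. Since $E(x,\cdot)$ vanishes for negative times, Taylor's formula yields
\[
|E(x,t)|\le Ct^N|x|^{1+\kappa-N}\le Ct^{3+\kappa}|x|^{-2}.
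\]
This proves \eqref{tail}.

\medskip

\emph{Step 2: blow-up.} Let $b_0:=B(0,0)$, and for $\lambda>0$ set
\[
u^\lambda(x,t):=\lambda^{-1}u(\lambda(x+b_0t),\lambda t).
\]
These functions are uniformly Lipschitz and vanish at the origin. They are pressures of solutions of \eqref{local} whose drifts tend to zero locally uniformly as $\lambda\to0$. Every subsequential limit is therefore the pressure $\bar u$ of a continuous distributional solution $\bar\varrho$ of $(PME)$ with
\[
\bar u(x,0)=k_1(-x)_++k_2x_+.
\]
By the theorem of Dahlberg and Kenig \cite{DK}, a non-negative continuous solution of $(PME)$ is determined by its initial trace. So the whole family converges, and $\bar u$ is homogeneous of degree one in $(x,t)$. By Darcy's law, the same rescalings of $\tilde u_1,\tilde u_2$ converge to the travelling waves
\[
\bar u_1=k_1(k_1t-x)_+,\qquad\bar u_2=k_2(k_2t+x)_+,
\]
whose densities we denote by $\bar\varrho_1,\bar\varrho_2$.

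Thus $\lambda^{-1-\kappa}E(\lambda(x+b_0t),\lambda t)$ converges to $\bar E:=\bar\varrho^m-\bar\varrho_1^m-\bar\varrho_2^m$. These functions, and hence $\bar E$, satisfy \eqref{tail} with a uniform constant. By dominated convergence, for every continuous $\phi$,
\begin{equation}\label{defect}
\int\phi(x)E(x,t)\,dx=\big(A\phi(0)+o(1)\big)t^{2+\kappa}\quad\text{ as }t\to0^+,\qquad A:=\int\bar E(x,1)\,dx.
\end{equation}

\medskip

\emph{Step 3: $A>0$.} Define $w(x,t):=\int_0^t\bar E(x,\tau)\,d\tau$. Integrating the equations for $\bar\varrho,\bar\varrho_1,\bar\varrho_2$ in time, we get
\[
w_{xx}=\bar\varrho-\bar\varrho_1-\bar\varrho_2,\qquad w_t=\bar\varrho^m-\bar\varrho_1^m-\bar\varrho_2^m.
\]
Both right-hand sides are continuous. At any point where $w_{xx}\ge0$,
\begin{equation}\label{super}
w_t\ge(\bar\varrho_1+\bar\varrho_2)^m-\bar\varrho_1^m-\bar\varrho_2^m\ge0,
\end{equation}
and the last inequality is strict if $\bar\varrho_1\bar\varrho_2>0$.

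We have $w(\cdot,0)=0$, and $w\to0$ as $|x|\to\infty$ uniformly for $t\le1$. If $w+\eps t$, with $\eps>0$, had a negative minimum on $\R\times[0,1]$, then $w_{xx}\ge0$ and $w_t\le-\eps$ at that point, contradicting \eqref{super}. So $w\ge0$. If $w(0,1)=0$, then $w_{xx}\ge0$ and $w_t\le0$ at $(0,1)$. This is also impossible, because both travelling waves are positive there. Hence $w(0,1)>0$, and by homogeneity
\[
\frac A{3+\kappa}=\int_0^1\!\!\int\bar E(x,\tau)\,dx\,d\tau=\int w(x,1)\,dx>0.
\]

\medskip

\emph{Step 4: the expansion.} For smooth $\psi$,
\[
\frac d{dt}\int\psi(\varrho-\tilde\varrho)\,dx=\int\psi''E\,dx+\int\psi'(B\varrho-\tilde B\tilde\varrho)\,dx.
\]
By \eqref{weakopt}, Proposition \ref{P.free} and Lemma \ref{L.weak}, both $\varrho-\tilde\varrho$ and $B\varrho-\tilde B\tilde\varrho$ are weakly $\Lip^{3+\kappa}$ near $t=0$. They vanish for $t\le0$. So the last integral is $O(t^{3+\kappa})$, and \eqref{defect} gives
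\begin{equation}\label{moment}
\int\psi(\varrho-\tilde\varrho)\,dx=\Big(\frac{A\,\psi''(0)}{3+\kappa}+o(1)\Big)t^{3+\kappa}.
\end{equation}
Take $\psi(y):=W(r(0)-y,0)$. It differs from $W(r(t)-y,t)$ by $O(t)$ in every $C^j$ norm, and the integral of this difference against $\varrho-\tilde\varrho$ is $O(t^{4+\kappa})$. Therefore
\[
(B-\tilde B)(r(t),t)=-\Big(\frac{A\,W_{xx}(r(0),0)}{3+\kappa}+o(1)\Big)t^{3+\kappa}.
\]
On the other hand, Darcy's law and \eqref{outer} give
\[
r'-\tilde r'=(v_y-\tilde v_y)(0,t)+B(r,t)-\tilde B(\tilde r,t)=(B-\tilde B)(r(t),t)+O(t^{4+\kappa}).
\]
Integrating, we obtain \eqref{expansion} with $c_*=A/((3+\kappa)(4+\kappa))$.

\medskip

\emph{Step 5: the data.} We return to the original coordinates. It suffices to find data with $t_*<\infty$ and $W_{xx}(r(t_*)-x_*,t_*)\ne0$. Indeed, $r-\tilde r$ then vanishes for $t\le t_*$ but is not $o(|t-t_*|^{4+\kappa})$, which excludes the stated regularity.

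Suppose that $W_{xx}(d,0)\ne0$. For small $\eps>0$ take
\[
\Omega_0=(-d-\eps,-\eps)\cup(0,d),\qquad u_0=\dist(\cdot,\R\setminus\Omega_0).
\]
Then $|\tilde B|,|\tilde B_x|\le K$ for some $K>0$ independent of $\eps$. Fix $0<a_0<\min\{d/2,1/(4K)\}$. Since $(a_0^2-y^2)/(2a_0)\le a_0-|y|$, Lemma \ref{L.bar}(ii) applies to $\tilde u_1$ and $\tilde u_2$ with $a(0)=a_0$, $\lambda(0)=1/(2a_0)$, and the streamlines starting at $-\eps-a_0$ and $a_0$.

The distance between these streamlines is at most $(2a_0+\eps)e^{Kt}$, whereas $2a(t)\ge2a_0e^{2Kt}$ on a time interval independent of $\eps$. So the supports meet at a time $t_*=O(\eps)$. Parts (i) and (ii) of Lemma \ref{L.bar} also give $|x_*|+|r(t_*)-d|\le Ct_*$. Hence $W_{xx}(r(t_*)-x_*,t_*)\ne0$ for small $\eps$.
\end{proof}

The last proof uses the fact that arbitrarily small collisions can be inserted next to a waiting front. A category argument then produces data that are positive on a single interval.

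\begin{proof}[\textbf{Proof of Theorem \ref{T.5}}]
\emph{Step 1: a solution of $(PME)$ with an irregular second moment.} Let $\mu:=\frac1{4(m+1)}$, and let $\mathcal X$ be the set of continuous functions $p$ on $\R$ such that
\[
\mu\,(y-\tfrac12)_+^2(1-y)_+\le p(y)\le\mu\,y_+^2(1-y)_+.
\]
It is complete in the uniform metric. For an initial pressure $p$, let $\sigma_p(y,\tau)$ be the density solving $(PME)$, and set $D_p(\tau):=\int y^2\sigma_p(y,\tau)\,dy$. By $L^1$ contraction \cite{book} and finite propagation, $p\mapsto D_p$ is continuous from $\mathcal X$ to $C([0,1])$. So for a non-trivial compact interval $I\subset(0,1)$, $s>3+\kappa$ and $j\in\N$, the set
\[
\mathcal F_{I,s,j}:=\{p\in\mathcal X\,|\,\|D_p\|_{\Lip^s(I)}\le j\}
\]
is closed. We claim that it has empty interior.

Suppose that it contains an open ball of $\mathcal X$ centered at $p$. For small $\eta\in(0,\frac12)$, the function $p_\eta:=\min\{p,\mu(y-\eta)_+^2\}$ lies in this ball. By comparison with the explicit pressure $\mu(y-\eta)_+^2/(1-\tau/2)$, the solution $\sigma_{p_\eta}$ vanishes for $y\le\eta$ and $\tau\le1$.

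Let $q$ be the sum of the initial pressures of two Barenblatt solutions whose supports are disjoint intervals at $\tau=0$ and first meet at an interior point of $I$. The rescaled function $q_\eps(y):=\eps^2q((y-\eta/2)/\eps)$ is of the same kind and has the same collision time. By \eqref{moment} with $V=W=0$ and $\psi=y^2$, we have $D_{q_\eps}\notin\Lip^s(I)$.

For small $\eps$, the solution $\sigma_{q_\eps}$ is supported in $(0,\eta)$ for $\tau\le1$, and $p_\eta+q_\eps$ lies in the ball. As the supports are disjoint,
\[
D_{q_\eps}=D_{p_\eta+q_\eps}-D_{p_\eta}\in\Lip^s(I).
\]
This contradiction proves the claim.

For $j\ge3$, the set of $p\in\mathcal X$ that are positive on $[\frac1j,1-\frac1j]$ is open and dense. We apply Baire's theorem, using rational $s$ and intervals with rational endpoints. It yields $p\in\mathcal X$ with $\{p>0\}=(0,1)$ such that
\begin{equation}\label{rough}
D_p\notin\Lip^s(I)\quad\text{ for all }s>3+\kappa\text{ and all non-trivial }I\subset(0,1).
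\end{equation}
Let $\sigma$ be $\sigma_p$, translated so that its conserved first moment is zero. Let $M$ be its mass and $D(\tau):=M^{-1}\int y^2\sigma\,dy$. Then $D$ also satisfies \eqref{rough}. Moreover $D\in C^1([0,1])$ by \eqref{weak}, and $D\in\Lip^{3+\kappa}_\loc((0,1))$ by Theorem \ref{T.1}. The positivity set of $\sigma(\cdot,\tau)$ is an interval by Lemma \ref{L.bar}(iii). Since $p$ satisfies \eqref{growth}, its right endpoint $\zeta(\tau)$ is smooth for $\tau>0$, by Lemma \ref{L.gain} with $B=0$.

\medskip

\emph{Step 2: a solution of \eqref{main}.} For small $T>0$, solve
\begin{equation}\label{ode}
a'=b^2D(\tau)-a^2,\qquad b'=-2ab,\qquad\tau'=b^{-m-1},\qquad(a,b,\tau)(0)=(0,1,0)
\end{equation}
on $[0,T]$, with $b>0$ and $\tau<1$. Define
\[
\varrho(x,t):=\frac1{b(t)}\,\sigma\Big(\frac{x-a(t)}{b(t)},\tau(t)\Big).
\]
A change of variables shows that $\varrho$ solves \eqref{local} with the drift
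\[
a'+\frac{b'}b(x-a)=a^2+b^2D(\tau)-2ax=\frac1M\int(x-z)^2\varrho(z,t)\,dz-x^2.
\]
So $\varrho$ solves \eqref{main} on $[0,T]$ for any $V,W\in C_c^\infty(\R)$ with $V(x)=x^2$ and $W(x)=-x^2/M$ on a sufficiently large interval. Its positivity set is an interval, its initial data satisfy \eqref{growth}, and
\[
r=a+b\,\zeta(\tau).
\]

By \eqref{ode}, $a\in\Lip^{4+\kappa}_\loc$ and $b,\tau\in\Lip^{5+\kappa}_\loc$ on $(0,T)$. Suppose that $r\in\Lip^s(I)$ for a non-trivial $I\subset(0,T)$ and some $s>4+\kappa$. We may assume $s\le5+\kappa$. Then $a=r-b\,\zeta(\tau)\in\Lip^s(I)$, and so
\[
D\circ\tau=\frac{a'+a^2}{b^2}\in\Lip^{s-1}(I).
\]
Since $\tau'>0$, this gives $D\in\Lip^{s-1}(\tau(I))$, contradicting \eqref{rough}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L.weak}}

Let $g$ be supported in $[-R,R]\times I$, and let $j$ be the order in the definition of weak regularity. Multiply $b$ by a cutoff in $x$ that equals one on $[-R,R]$ and is supported in $(-2R,2R)$, and expand in a Fourier series. On the support of $g$,
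\[
b(x,t)=\sum_{n\in\mathbb Z}b_n(t)e^{i\pi nx/(2R)},\qquad\|b_n\|_{\Lip^s(I)}\le C(1+|n|)^{-j-2}.
\]
Since $\Lip^s(I)$ is an algebra,
\[
\Big\|\int\psi\,bg\,dx\Big\|_{\Lip^s(I)}\le C\sum_n(1+|n|)^{-j-2}\,\|\psi\,e^{i\pi nx/(2R)}\|_{C^j}\le C\|\psi\|_{C^j}.
\]
For the second claim, use this estimate with $\psi=1$ and $b(y,t)=\partial_x^aW(x-y,t)$. The bound is uniform in $x$. \qed

\section{Proof of Lemma \ref{L.bar}}

Let $\mathcal L(u)$ denote the left-hand side of \eqref{pre} minus its right-hand side. The barriers below are Lipschitz, so their fluxes vanish at their free boundaries. It is therefore enough to check the sign of $\mathcal L$ where they are positive.

(i) Let $\Lambda(t):=\mu e^{(m-1)Kt}$, $S:=K+\Lambda(T)$ and $\overline u:=\Lambda(t)(d+St-x)_+$. Then $\mathcal L(\overline u)\ge\Lambda(S-\Lambda-K)\ge0$, and so $u\le\overline u$.

(ii) Let $y:=x-X(t)$ and $\underline u:=\lambda(a^2-y^2)_+$. Using $|B(x,t)-X'(t)|\le K|y|$, we find for $|y|<a$ that
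\[
\mathcal L(\underline u)\le(a^2-y^2)\big(\lambda'+2(m+1)\lambda^2+(m-1)K\lambda\big)+2\lambda a\big(a'+Ka-2\lambda a\big)=0.
\]

(iii) Suppose that $u(x_0,t_0)=0$ with $t_0>0$, and let $X$ be the streamline through $(x_0,t_0)$. By (ii), $u(X(t),t)=0$ for $0<t\le t_0$, and $X(0)\notin\Omega_0$. The function $Q(x,t):=\int_x^\infty\varrho(y,t)\,dy$ has derivatives $Q_x=-\varrho$ and $Q_t=\varrho(B-u_x)$. They are continuous for $t>0$ and vanish where $\varrho=0$. Hence $Q(X(t),t)$ is constant on $[0,t_0]$. At $t=0$ it equals either zero or the total mass. So $\Omega_{t_0}$ lies entirely on one side of $x_0$. As this holds for every zero $x_0$, the set $\Omega_{t_0}$ is an interval. \qed

\end{document}
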